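\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\tM}{\widetilde M}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Cutting along Flat Planes]{Cutting $3$-Manifolds with Ricci Eigenvalues $(-1,-1,0)$ along Flat Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooks proved that a complete $3$-manifold with Ricci eigenvalues $(-1,-1,0)$ and irreducible universal cover has free fundamental group, provided that this group is finitely generated. He also showed that the group is cyclic when the metric is locally irreducible, and that all countable free groups occur. We give a short proof of all three statements. It rests on cutting the manifold along one flat plane at a time.
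\end{abstract}

\maketitle

A Riemannian manifold is called \emph{curvature homogeneous} when its curvature tensors at any two points agree up to a linear isometry. In dimension $3$ this says that the Ricci eigenvalues are constant. Singer \cite{Sin} asked whether the condition forces local homogeneity, and Sekigawa \cite{Sek} found complete counterexamples with the curvature tensor of $\Hyp\times\R$, that is, with Ricci eigenvalues $(-1,-1,0)$. Metrics of this kind were studied further in \cite{Sza,KTV}. Their fundamental groups are described by the following theorem of Brooks \cite[Theorem 1]{Bro}, which goes back to his thesis \cite{BroT}.

\begin{theorem}[Brooks]\label{thm:main}
Let $M$ be a complete, connected Riemannian $3$-manifold with Ricci eigenvalues $(-1,-1,0)$, and let $\tM$ be its universal cover.
\begin{enumerate}[(a)]
\item If $\tM$ is irreducible and $\pi_1(M)$ is finitely generated, then $\pi_1(M)$ is free.
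\item If $M$ is locally irreducible at every point, then $\pi_1(M)$ is trivial or infinite cyclic.
\item Every countable free group is $\pi_1(M)$ for some such $M$ with $\tM$ irreducible.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. Let $T$ be a unit vector field on $\tM$ spanning the kernel of the Ricci tensor. The open set where $T$ is not parallel is foliated by flat planes, which we call leaves. The proof in \cite{Bro} finds a normal form for the metric on this set, extends the foliation to a Lipschitz foliation of its closure, and controls stabilizers with the flat strip theorem. It then builds a length function on $\pi_1(M)$, checks the axioms of Lyndon's structure theorem \cite{Lyn}, and refines the length function repeatedly to deal with the non-Archimedean subgroups. Part (b) has a separate argument. Van Hook \cite{VH} used Brooks's methods to extend (b) to higher dimensions. We know of no other proof of (a).

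We replace these steps by two observations. The first is that each leaf projects to a properly embedded plane in $M$, so that van Kampen's theorem applies to it. The second concerns a choice of one side of every leaf. If the chosen sides cover three given points and no side contains two of them, then what remains of $\tM$ is a convex piece of $\Hyp\times\R$ with non-empty interior.

Part (b) follows at once, since a locally irreducible metric has no such piece. For (a), Grushko's theorem lets us assume that $\pi_1(M)$ is freely indecomposable. Unless the group is cyclic, each leaf then cuts off a simply connected part of $M$. Removing all of these parts produces a discrete action of $\pi_1(M)$ on $\Hyp$ with non-compact quotient.

Several ingredients are adapted from earlier work, and we reprove what we need of them. The structure equations and the flat leaves come from Florit and Ziller \cite{FZ} and from \cite{Bro}. Both papers use the linear growth of a derivative of $\|\nabla T\|$ along $T$, and our function $\tau$ is a variant of that derivative. Our closed form $\omega$ is the infinitesimal version of the function $A$ with which Brooks bounds the number of leaves crossed by a segment. Grushko's theorem and the passage to a non-compact surface also occur in \cite{Bro}. Choosing a side of every wall is a familiar device from group actions on trees and cube complexes, see \cite{Sag}.

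Section~\ref{sec:prelim} contains the local computations. The two observations are proved in Sections~\ref{sec:planes} and~\ref{sec:split}, and Theorem~\ref{thm:main} in Section~\ref{sec:topology}.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be complete and connected with Ricci eigenvalues $(-1,-1,0)$, and let $G=\pi_1(M)$ act on $\tM$ by deck transformations. At each point the curvature tensor is that of $\Hyp\times\R$. Hence $\tM$ is a Hadamard manifold, and $G$ is torsion-free by Cartan's fixed point theorem. The field $T$ is smooth and unique up to sign, and satisfies $R(\cdot,\cdot)T=0$ and $\sec(T^\perp)=-1$.

The \emph{splitting tensor} $C:T^\perp\to T^\perp$ is given by $C(X)=-\nabla_XT$. Since $\Ric=-\ip{\cdot,\cdot}+T^\flat\otimes T^\flat$ has constant trace, the contracted Bianchi identity reads $(\dv T)T+\nabla_TT=0$. The two terms are orthogonal, so $\nabla_TT=0$ and $\tr C=0$. The equation $R(X,T)T=0$ now becomes $\nabla_TC=C^2$, whose trace gives $\tr C^2=0$. As $T^\perp$ has rank two,
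\[
C^2=0\qquad\text{and}\qquad\nabla_TC=0.
\]

Put $a=\|C\|$, a continuous $G$-invariant function on $\tM$, and let $\tM_C=\{a>0\}$. In a $3$-dimensional Riemannian product, the unit field along a one-dimensional factor is parallel, so in our setting it is $\pm T$. Together with de Rham's theorem, this shows that $\tM$ is irreducible exactly when $\tM_C$ is non-empty, and that $M$ is locally irreducible at every point exactly when $\tM_C$ is dense.

Locally on $\tM_C$ there is an orthonormal frame $e_1,e_2$ of $T^\perp$, unique up to a common sign, with $Ce_1=0$ and $Ce_2=ae_1$. Since $\nabla_TC=0$, the frame is parallel along $T$ and $Ta=0$. For suitable functions $\alpha,\beta$, the other derivatives are
\begin{align*}
\nabla_{e_1}T&=0,&\nabla_{e_1}e_1&=\alpha e_2,&\nabla_{e_1}e_2&=-\alpha e_1,\\
\nabla_{e_2}T&=-ae_1,&\nabla_{e_2}e_1&=aT-\beta e_2,&\nabla_{e_2}e_2&=\beta e_1.
\end{align*}
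From $0=R(e_1,e_2)T=(a\beta-e_1a)e_1-a\alpha e_2$ we get $\alpha=0$ and $e_1a=a\beta$. It follows that
\begin{equation}\label{eq:brackets}
[T,e_1]=0,\qquad[T,e_2]=ae_1,\qquad[e_1,e_2]=\beta e_2-aT,
\end{equation}
and that $-1=\ip{R(e_1,e_2)e_2,e_1}=e_1\beta-\beta^2$. Define
\[
w=1/a,\qquad\tau=e_2(e_1w),\qquad\omega=a\ip{e_2,\cdot}.
\]
The function $\tau$ does not depend on the sign of the frame, and $|\tau|$ is $G$-invariant. We have
\begin{equation}\label{eq:key}
Tw=T(e_1w)=0,\qquad e_1(e_1w)=w,\qquad T\tau=1,\qquad d\omega=0.
\end{equation}
The first identities hold because $Ta=0$ and $[T,e_1]=0$. Next, $e_1w=-\beta w$ gives $e_1(e_1w)=(\beta^2-e_1\beta)w=w$, and therefore $T\tau=[T,e_2](e_1w)=aw=1$. Finally, \eqref{eq:brackets} gives $d\omega(T,\cdot)=0$ and $d\omega(e_1,e_2)=e_1a-a\beta=0$.

By a \emph{plane} in $\tM$ we mean a complete, connected, totally geodesic surface. Equivalently, it is a convex set of the form $\exp_q(\nu^\perp)$, where $\nu$ is a unit vector at $q$. Its two \emph{sides} are the open sets
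\begin{equation}\label{eq:sides}
\{p\in\tM:\pm\ip{\exp_q^{-1}p,\nu}>0\}.
\end{equation}
A geodesic not contained in the plane meets it at most once, and transversally. So the sides and their closures are convex.

If two planes are disjoint, each has a \emph{far side}, namely the side that does not contain the other plane. The closure of a far side is connected and misses the other plane, so the two far sides have disjoint closures. Consequently, if we pick any side of each of two disjoint planes, then the two sides are disjoint, are nested, or cover $\tM$.

\section{Flat Planes in the Quotient}\label{sec:planes}

\begin{lemma}\label{lem:leaves}
The distribution spanned by $e_1$ and $T$ is tangent to a $G$-invariant foliation of $\tM_C$ by flat planes.
\end{lemma}

\begin{proof}
The distribution is $\ker\nabla T$, so it is $G$-invariant. Both $e_1$ and $T$ are parallel along it, so it is integrable with flat, totally geodesic leaves. A geodesic in a leaf has velocity $\lambda e_1+\mu T$ with $\lambda,\mu$ constant, and $w''=\lambda^2w$ along it by \eqref{eq:key}. Thus $a=1/w$ cannot tend to zero in finite time. The geodesic therefore stays in $\tM_C$, and the leaves are complete.
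\end{proof}

From now on, a \emph{leaf} is a leaf of this foliation of $\tM_C$.

\begin{prop}\label{prop:proper}
Let $L$ be a leaf. Then the leaves $gL$, $g\in G$, are pairwise distinct, and each compact subset of $\tM$ meets only finitely many of them.
\end{prop}

\begin{proof}
Take Euclidean coordinates $(u,v)$ on $L$ with $\partial_u=e_1$ and $\partial_v=T$. By \eqref{eq:key}, $w=Ae^u+Be^{-u}$ for constants $A,B$, and $\tau(u,v)=\tau(u,0)+v$. At each end of the $u$-axis, $w$ tends to $0$ or to $\infty$. Hence for every $r>0$ the set
\[
E_r=\{p\in L:\ 1/r\le w(p)\le r,\ |\tau(p)|\le r\}
\]
is compact.

Let $c:[-\delta,\delta]\to\tM_C$ be a geodesic segment meeting $L$ orthogonally at $c(0)$. Choose $r$ so that the inequalities defining $E_r$ hold along $c$. These inequalities are $G$-invariant, so if $gL$ meets $c$ then $gE_r$ meets $c$. By proper discontinuity this happens for only finitely many $g$. In particular the stabilizer of $L$ is finite, and hence trivial. After decreasing $\delta$, we may assume that no $gL$ with $g\ne1$ meets $c$.

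Let $V$ be the union of the leaves that meet $c$, so that $V\cap gL=\emptyset$ for $g\neq1$. The segment $c$ lies in no leaf, so it crosses each of these leaves once and transversally. Thus
\[
(s,u,v)\longmapsto\exp_{c(s)}(ue_1+vT)
\]
is a continuous bijection $[-\delta,\delta]\times\R^2\to V$. It is proper as a map to $\tM$, since the image point has distance $\sqrt{u^2+v^2}$ from $c(s)$. So $V$ is closed, and by invariance of domain $\partial V$ lies in the leaves through $c(\pm\delta)$. The same map for a slightly longer open segment gives a neighborhood of $V$ in $\tM_C$ homeomorphic to $\R^3$. There we can choose the frame globally and write $\omega=d\theta$ with $\theta(c(0))=0$. The function $\theta$ is constant on leaves and strictly monotone along $c$. Hence $\theta=0$ on $L$, and $|\theta|\ge\epsilon$ on $\partial V$ for some $\epsilon>0$.

A path $\gamma$ from $L$ to $gL$, $g\neq1$, has an initial part in $V$ that ends on $\partial V$. Since $\|d\theta\|=a$, this gives $\int_\gamma a\,ds\ge\epsilon$. By invariance, the same holds for a path between any two distinct translates of $L$. In a closed ball on which $a\le m$, points of distinct translates are therefore at least $\epsilon/m$ apart. So only finitely many translates meet the ball.
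\end{proof}

The image of $L$ in $M$ is thus a properly embedded copy of $\R^2$. Being simply connected, it is two-sided, and van Kampen's theorem gives the following.

\begin{corollary}\label{cor:cut}
Let $P\subset M$ be the image of a leaf. Either $M\setminus P$ is connected and $G\cong\pi_1(M\setminus P)*\Z$, or it has two components $N_1,N_2$ and $G\cong\pi_1(N_1)*\pi_1(N_2)$. In both cases the fundamental group of each component injects into $G$.
\end{corollary}

\section{Split Regions}\label{sec:split}

The group plays no role in this section.

\begin{prop}\label{prop:split}
Let $p_1,p_2,p_3\in\tM$. Suppose that a side $H_L$ of every leaf $L$ is chosen so that each $p_i$ lies in some $H_L$, and no $H_L$ contains two of the $p_i$. Put $K=\tM\setminus\bigcup_LH_L$.
\begin{enumerate}[(a)]
\item The chosen sides containing $p_i$ are totally ordered by inclusion, and their union $H_i$ is a side of a plane $F_i\subset K$.
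\item The interior $U$ of $K$ is non-empty, and $C=0$ on $U$.
\item There is an open convex set $\Sigma\subset\Hyp$ and an isometry $K\cong\overline\Sigma\times\R$ taking the flow lines of $T$ to the lines $\{x\}\times\R$. It takes $F_i$ to $\ell_i\times\R$ for a complete geodesic $\ell_i\subset\partial\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $K$ is an intersection of closed convex sets, so it is closed and convex.

(a) Two chosen sides cannot cover the three points, so they are nested or disjoint. Those containing $p_i$ therefore form a chain, and $H_i$ is open and convex. A chosen side that meets $H_i$ either lies in a member of the chain or contains one, and in both cases it lies in $H_i$. It follows that $H_1,H_2,H_3$ are disjoint and that $F_i:=\partial H_i$ equals $\overline{H_i}\cap K$, which is convex.

By second countability, $H_i$ is the union of an increasing sequence $H_{L_n}$ from the chain. Fix $j\ne i$. Each $L_n$ meets the segment $[p_i,p_j]$ at a point $q_n$. Let $\nu_n$ be the unit normal at $q_n$ pointing into $H_{L_n}$, and pass to a subsequence with $(q_n,\nu_n)\to(q,\nu)$. By \eqref{eq:sides},
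\[
\{p:\ip{\exp_q^{-1}p,\nu}>0\}\subset H_i\subset\{p:\ip{\exp_q^{-1}p,\nu}\ge0\}.
\]
Since $H_i$ is open, the first inclusion is an equality. So the convex set $F_i$ is $\exp_q(\nu^\perp)$, a plane.

(b) A plane has only two sides, so the $F_i$ are not all equal. Thus $K$ contains a plane and a point off it. The segments joining this point to the plane lie in $K$ and meet the plane transversally, so they sweep out a set with non-empty interior. Each leaf $L$ lies in $\overline{H_L}$ and so misses $U$. This says that $C=0$ on $U$.

(c) The flow of $T$ is complete and preserves every leaf. Hence it preserves every $H_L$, and so also $U$ and $F_i$. On the convex open set $U$ the field $T$ is parallel, so it is the gradient of a function that is affine along geodesics. A level set $\Sigma$ of this function is a convex surface of curvature $-1$, and the flow of $T$ gives an isometry $\Sigma\times\R\to U$.

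Being simply connected, $\Sigma$ admits a local isometry to $\Hyp$. This map takes geodesic segments to geodesic segments of the same length, so it preserves distances and identifies $\Sigma$ with an open convex subset of $\Hyp$. Passing to metric completions, we get $K=\overline U\cong\overline\Sigma\times\R$. Here $F_i\subset K\setminus U$ corresponds to $\ell_i\times\R$ for a closed convex set $\ell_i\subset\partial\Sigma$. Having no interior, $\ell_i$ lies in a geodesic. It is the whole geodesic because $F_i$ is homeomorphic to $\R^2$.
\end{proof}

\section{Topology}\label{sec:topology}

We use two classical facts. The first is that a connected non-compact surface has free fundamental group \cite[\S4.2.2]{Sti}. The second is Grushko's theorem, that the minimal number of generators is additive under free products \cite[\S IV.1]{LS}. It implies that a finitely generated group is a free product of finitely many \emph{freely indecomposable} groups, meaning groups that are not free products of two non-trivial groups. Neither of the next two lemmas assumes finite generation.

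\begin{lemma}\label{lem:dense}
If $\tM_C$ is dense, then $G$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
Let $P\subset M$ be the image of a leaf. By Corollary~\ref{cor:cut}, it is enough to show that each component $N$ of $M\setminus P$ is simply connected. If $N$ is not, then a component $\widetilde N$ of its preimage in $\tM$ is invariant under some $g\ne1$. Let $L$ be a leaf over $P$ that meets $\partial\widetilde N$. The leaves $L_i=g^iL$, $i=1,2,3$, are distinct by Proposition~\ref{prop:proper}, and each of them misses $\widetilde N$ and meets its closure.

Let $H_{L_i}$ be the side of $L_i$ that misses $\widetilde N$. It misses the closure of $\widetilde N$ too, so it is the far side of $L_i$ from each of the other two leaves. The $H_{L_i}$ are therefore disjoint. Pick $p_i\in H_{L_i}$, and for every other leaf choose a side containing at most one of the three points. Proposition~\ref{prop:split}(b) gives a non-empty open set on which $C=0$, contrary to the hypothesis.
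\end{proof}

\begin{lemma}\label{lem:indec}
If $\tM_C$ is non-empty and $G$ is freely indecomposable, then $G$ is free.
\end{lemma}

\begin{proof}
We may assume that $G$ is not cyclic. Let $L$ be any leaf and $P$ its image in $M$. By Corollary~\ref{cor:cut}, $P$ separates $M$, and exactly one component $N$ of $M\setminus P$ is simply connected. The preimage of the simply connected manifold with boundary $N\cup P$ is a disjoint union of copies of it. The copy containing $L$ is closed in $\tM$ and has boundary $L$, so its interior is a side $H_L$ of $L$. By construction,
\begin{equation}\label{eq:small}
gH_L=H_{gL}\quad\text{and}\quad gH_L\cap H_L=\emptyset\qquad\text{for all leaves $L$ and all }g\ne1.
\end{equation}
Hence Proposition~\ref{prop:split} applies to three distinct points in the orbit of a point of some $H_L$, and the resulting sets $K$ and $U$ are $G$-invariant.

Any two points of $H_1$ lie in a common $H_L$, so \eqref{eq:small} gives $gH_1\cap H_1=\emptyset$ for $g\ne1$. Since $H_1$ is the side of $F_1$ that misses $U$, it follows that $gF_1\ne F_1$ for $g\neq 1$.

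The group $G$ preserves $T$ up to sign. It therefore permutes the lines $\{x\}\times\R$ of $K\cong\overline\Sigma\times\R$ and acts on $\overline\Sigma$ by isometries. These extend uniquely to isometries of $\Hyp$. Let $D\subset\Hyp$ be the open half-plane bounded by $\ell_1$ that misses $\Sigma$. It is a component of $\Hyp\setminus\overline\Sigma$, and so is $gD$. For $g\ne1$ we have $g\ell_1\ne\ell_1$, and hence
\[
gD\cap D=\emptyset.
\]
So $G$ embeds as a discrete group of isometries of $\Hyp$. It acts freely because it is torsion-free. The surface $\Hyp/G$ contains a copy of $D$, so it has infinite area and is not compact. Its fundamental group $G$ is therefore free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), write $G=G_1*\dots*G_k$ with each $G_i$ freely indecomposable. Lemma~\ref{lem:indec}, applied to $\tM/G_i$, shows that each $G_i$ is free, and so $G$ is free. Part (b) is Lemma~\ref{lem:dense}.

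For (c) we follow Brooks's idea of inserting a slab of a Sekigawa metric into a product, and we write that metric in the warped form of \cite{Sza,KTV}. Given a smooth function $\varphi(x)$, consider on $\R^3$ the metric
\begin{equation}\label{eq:model}
\rho^2dx^2+dy^2+dz^2,\qquad\rho=\cosh\bigl(y\cos\varphi(x)+z\sin\varphi(x)\bigr).\tag{$\star$}
\end{equation}
Put $n=\rho^{-1}\partial_x$ and $\xi=\cos\varphi\,\partial_y+\sin\varphi\,\partial_z$. If $Y,Z$ are constant combinations of $\partial_y$ and $\partial_z$, then $\nabla_YZ=\nabla_Yn=0$ and $\nabla_{\partial_x}Z=Z(\rho)n$. Hence
\[
R(Y,Z)=0,\qquad R(Y,n)Z=\rho^{-1}Y(Z\rho)\,n=\ip{Y,\xi}\ip{Z,\xi}\,n.
\]
So the Ricci eigenvalues are $(-1,-1,0)$, with $T=-\sin\varphi\,\partial_y+\cos\varphi\,\partial_z$. Since $T\rho=0$, we have $\nabla_{\partial_x}T=-\varphi'\xi$, and $C\ne0$ wherever $\varphi'\ne0$.

Let $S$ be a complete hyperbolic pair of pants whose ends are funnels. A funnel contains a properly embedded closed half-plane, which we write in Fermi coordinates as $\{x\ge0\}$ with metric $\cosh^2y\,dx^2+dy^2$. On the corresponding part of $S\times\R$, the product metric is \eqref{eq:model} with $\varphi=0$. Replace it there by \eqref{eq:model} with a non-zero $\varphi$ supported in $[1,2]$. The new metric is smooth, has Ricci eigenvalues $(-1,-1,0)$, and has irreducible universal cover.

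It is also complete. Indeed, a curve of finite length crosses the regions $0\le x\le1$ and $2\le x\le3$ only finitely often. So it eventually stays in the slab $0\le x\le3$, where the metric dominates $dx^2+dy^2+dz^2$, or outside the slab $1\le x\le2$, where the metric is that of the complete product. In both cases the curve converges.

The group $\pi_1(S\times\R)$ is free of rank two, and so contains every countable free group as a subgroup. The corresponding Riemannian covers prove (c).
\end{proof}

\begin{example}
Both cases of Theorem~\ref{thm:main}(b) occur. With $\varphi(x)=x$, the metric \eqref{eq:model} is complete on $\R^3$ and has $C\ne0$ everywhere. It descends to the quotient by $x\mapsto x+2\pi$, whose fundamental group is $\Z$.
\end{example}

\end{document}
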